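\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\bf Tensor Kernel Representer Theorems in Banach Spaces: When Minimum Norm Interpolation and Regularized Learning Are Finite Dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The explicit representer theorem of Wang and Xu places a minimum norm interpolant in a subdifferential of the pre-dual norm. They turned this inclusion into a finite dimensional problem in $\ell_1(\N)$ and left the case of a general Banach space open. We characterize the Banach spaces with a separable pre-dual in which every finite set of measurement functionals admits one finite dimensional subspace containing a solution for all data. This happens if and only if solutions can be written as finite linear combinations of a fixed sequence of multilinear kernels evaluated at the functionals. No smoothness, strict convexity or reflexivity is assumed. The same kernels serve all regularization problems and lead to finite dimensional fixed-point equations. We deduce that such a reduction, even for two measurements, forces every infinite dimensional closed subspace of the pre-dual to contain $c_0$ or some $\ell_{2k}$. In particular, for $1<p<\infty$, the spaces $\ell_p$ and $L_p$ admit the reduction under some equivalent norm exactly when $p=2k/(2k-1)$.
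\end{abstract}

\textbf{Key words}: Representer theorem, minimum norm interpolation, regularized learning, tensor kernel, separating polynomial, Banach space.

\textbf{2020 Mathematics Subject Classification}: 68Q32, 41A05, 46B20, 46G25.

\section{Introduction}

Kernel methods are computable because of the representer theorem \cite{KW,SHS}. Once $m$ measurement functionals on a Hilbert space are fixed, one subspace of dimension $m$ contains the minimum norm interpolants and the regularized solutions for all measured values. The goal of this paper is to find out which Banach spaces allow a reduction of this kind, and what the basis functions must be.

Let $\B$ be the dual of a Banach space $X$, and let the functionals $\nu_1,\dots,\nu_m$ belong to $X$. Wang and Xu \cite[Theorem 3.14]{WX} proved that an interpolant $\hat f$ has minimum norm if and only if
\begin{equation}\label{WX}
\hat f\in\|\nu\|_X\,\partial\|\cdot\|_X(\nu)\quad\mbox{for some}\quad\nu=\sum_{j=1}^m c_j\nu_j .
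\end{equation}
Implicit versions are due to Micchelli and Pontil \cite{MP} and Unser \cite{U}. Although \eqref{WX} has only $m$ parameters, its right hand side may sweep out infinitely many dimensions. Wang and Xu drew attention to this hidden infinite dimensional component. Building on \cite{CX}, they removed it for $\B=\ell_1(\N)$, and they proposed the case of a general Banach space for future research.

Other results on finite representations fall into three groups. The first expresses a solution by finitely many extreme points \cite{Boyer,BC,WXY}, which may be located through a dual problem \cite{CWX}. These points move with the data and in general stay in no finite dimensional subspace. The second characterizes when the kernel sections at the sample points contain a solution, in spaces with an $\ell_p$ coefficient norm. This was done for $p=1$ by Song, Zhang and Hickernell \cite{SZH}, and recently for other exponents by T.~Wang, Song and Zhang \cite{WSZ}. The third concerns $\ell_p$ norms whose conjugate exponent is an even integer. There the duality mapping is a polynomial up to a scalar factor, and Salzo, Suykens and Rosasco \cite{SS,SSR} and Xu and Ye \cite{XY} obtained finite representations by kernels of several arguments, called tensor kernels in \cite{SS}. The reductions in the last two groups rely on a formula for the norm. We know of no earlier description of the finite dimensional reductions that are possible for a general norm.

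We prove that tensor kernels account for all of them. Call $\B$ \emph{finitely reducible} if every choice of $\nu_1,\dots,\nu_m$ admits a finite dimensional subspace that contains a minimum norm interpolant for every data vector. This is the meaning we give to the informal term ``truly finite dimensional'' of \cite{WX}. The subspace may have any dimension and may depend on the functionals in any manner. Our main result, Theorem \ref{main}, states that for separable $X$ the space $\B$ is finitely reducible if and only if \eqref{WX} can be sharpened to
\begin{equation}\label{tensor}
\hat f=\sum_{j=1}^{n}\ \sum_{1\le i_1\le\dots\le i_{d_j}\le m}a_{j,i_1,\dots,i_{d_j}}\,K_j(\nu_{i_1},\dots,\nu_{i_{d_j}}).
\end{equation}
Here the bounded multilinear maps $K_j:X^{d_j}\to\B$ depend only on the space, the number $n$ depends only on the functionals, and only the scalar coefficients depend on the data. Orders $0$, $1$ and $2k-1$ give the known representations in $\ell_1$, in Hilbert spaces and in $\ell_{2k/(2k-1)}$, respectively. The theorem also yields obstructions that no change of norm can remove (Theorem \ref{geometry} and Corollary \ref{lp}).

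The closest result in Banach space theory is due to Fonf \cite{F}. He showed that a separable infinite dimensional polyhedral space is normed exactly by countably many functionals and contains $c_0$. This corresponds to kernels of order zero, and the series construction in section 5 is modeled on his work. Two other ideas are borrowed. The averaging argument for regularity in subsection 3.2 is a technique from the theory of functional equations developed by J\'arai \cite{J}. The use of Taylor coefficients along lines in subsection 3.3 appears in Timorin's study \cite{T} of smooth maps of the plane that send lines into hyperplanes. Our map is set-valued, may be discontinuous and acts between infinite dimensional spaces. The main step is therefore to enclose it in a family of subspaces that can be proved to be smooth.

The paper has six sections. Section 2 expresses finite reducibility through norming subspaces. Section 3 gives a local polynomial representation of the subdifferential. Section 4 contains the representer theorem, the fixed-point equations and special cases. Section 5 derives the geometric consequences, and section 6 concludes.

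\section{Finite Dimensional Reduction in a Banach Space}

In this section we fix notation and restate finite reducibility as a property of the pre-dual norm.

Throughout, $X\ne\{0\}$ is a separable real Banach space, $\B=X^*$ and $\N_m:=\{1,\dots,m\}$. Given linearly independent $\nu_j\in X$, $j\in\N_m$, we put $\cL f:=[\ip{f}{\nu_j}:j\in\N_m]$. For $\y\in\R^m$, the two problems of interest are
\begin{equation}\label{mni}
\inf\{\|f\|:f\in\B,\ \cL f=\y\}
\end{equation}
and
\begin{equation}\label{reg}
\inf\{\mathcal Q_\y(\cL f)+\lambda\varphi(\|f\|):f\in\B\}.
\end{equation}
Here $\mathcal Q_\y:\R^m\to\R_+$ is arbitrary, $\varphi:\R_+\to\R_+$ is nondecreasing and $\lambda>0$. Problem \eqref{mni} has a solution by weak$^*$ compactness.

We write $N$ for the norm of $X$, so that
$$
\partial N(x)=\{f\in\B:\|f\|\le1,\ \ip{f}{x}=\|x\|\}.
$$
We use the following standard facts; see \cite{Ph} for the first two.
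\begin{itemize}
\item[(P1)] If $x_n\to x$ and $f_n\in\partial N(x_n)$, then a subsequence of $f_n$ converges weakly$^*$ to an element of $\partial N(x)$. Moreover, $\ip{f-f'}{x-x'}\ge0$ for $f\in\partial N(x)$ and $f'\in\partial N(x')$.
\item[(P2)] (Mazur) The set $\Gamma$ of points $x$ at which $\partial N(x)$ is a singleton $\{g(x)\}$ is residual in $X$. If $x\in\Gamma$, the whole sequence in (P1) converges weakly$^*$ to $g(x)$.
\item[(P3)] Linear independence of a finite tuple in $\B$ is a weak$^*$ open condition, since it is witnessed by a nonzero determinant $\det[\ip{f_i}{h_k}]$.
\item[(P4)] The preimage of a residual set under a continuous affine surjection between Banach spaces is residual.
\item[(P5)] A lower semi-continuous function from an open subset of a Banach space to the nonnegative integers is locally constant on a dense open subset.
\end{itemize}
For (P5), note that by Baire's theorem every nonempty open set contains a ball on which the function is bounded, and its maximum over this ball is attained on an open set.

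Let $V$ be a finite dimensional subspace of $X$. A subspace $F$ of $\B$ is called \emph{norming} for $V$ if it meets $\partial N(v)$ for every $v\in V$. The next lemma is a standard duality argument; compare \cite{MP,SZH,WX}.

\begin{lemma}\label{equiv}
Suppose that $F\subset\B$ is a finite dimensional subspace and $V:=\spn\{\nu_j:j\in\N_m\}$. The following statements are equivalent.

(i) $F$ is norming for $V$.

(ii) For every $\y$, $F$ contains a solution of \eqref{mni}.

(iii) Every problem \eqref{reg} that has a solution has one in $F$.
\end{lemma}
\begin{proof}
The images under $\cL$ of the closed unit balls of $F$ and of $\B$ are compact and convex. By homogeneity, (ii) says that they coincide. Their support functions at $\mathbf c\in\R^m$ are $\max\{\ip{f}{v}:f\in F,\|f\|\le1\}$ and $\|v\|$, where $v:=\sum_jc_j\nu_j$. Hence (i) and (ii) are equivalent.

If (ii) holds and $f$ solves \eqref{reg}, then so does a solution in $F$ of \eqref{mni} with data $\cL f$. Conversely, let $\mu(\y)$ be the value of \eqref{mni}, which is a norm on $\R^m$. Take $\mathcal Q_\y(\mathbf z):=2\mu(\mathbf z-\y)$, $\varphi(t):=t$ and $\lambda:=1$. The objective of \eqref{reg} is then at least $\mu(\y)+\mu(\cL f-\y)$, so its minimizers are exactly the solutions of \eqref{mni}.
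\end{proof}

Let $r(V)\in\{0,1,\dots,\infty\}$ be the least dimension of a norming subspace for $V$, and put $r(x_1,\dots,x_m):=r(\spn\{x_j:j\in\N_m\})$. Thus $\B$ is finitely reducible if and only if $r(V)<\infty$ for all $V$. We also set
$$
D:=\sup\{r(x,u):x,u\in X\},
$$
which may be infinite even if $\B$ is finitely reducible.

\begin{lemma}\label{lsc}
(1) The function $r$ is lower semi-continuous on $X^m$.

(2) If $r(V)<\infty$, $A\subset V\cap\Gamma$ and the scalar multiples of elements of $A$ are dense in $V$, then $\dim\spn g(A)=r(V)$.
\end{lemma}
\begin{proof}
(1) Suppose that $x_j^n\to x_j$ and that $r(x^n_1,\dots,x^n_m)$ is bounded. After passing to a subsequence, it has a constant value $k$. Choose norming subspaces of dimension $k$ and Auerbach bases $f^n_1,\dots,f^n_k$ in them. These are bases of unit vectors in which every element of the unit ball has coefficients in $[-1,1]$. We may assume that $f^n_i\to f_i$ weakly$^*$. For each $\mathbf c\in\R^m$ there are $a^n_i\in[-1,1]$ with $\sum_ia_i^nf_i^n\in\partial N(\sum_jc_jx_j^n)$. Taking a convergent subsequence of the coefficients and using (P1), we see that $\spn\{f_i\}$ meets $\partial N(\sum_jc_jx_j)$. Hence $r(x_1,\dots,x_m)\le k$.

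(2) Every norming subspace for $V$ contains $g(A)$. Thus $\spn g(A)$ has dimension at most $r(V)$ and is weakly$^*$ closed. It is itself norming for $V$, by (P1) and the identity $g(tx)=\mathrm{sign}(t)g(x)$ for $t\neq0$.
\end{proof}

\section{Local Representation of the Subdifferential}

In this section we assume only that problems with two measurements can be reduced:
\begin{equation}\label{H}
r(x,u)<\infty\quad\mbox{for all }x,u\in X.
\end{equation}
We fix a nonempty open set $W_0\subset X$. Our aim is to find an open part of $W_0$ on which all subgradients are combinations of finitely many polynomial maps. By a \emph{polynomial map} we mean a finite sum of maps $x\mapsto K(x,\dots,x)$ with $K$ bounded and multilinear, constants included.

For a linear map $e:\R^d\to\B$ and $h\in X$, define $e^\top h\in\R^d$ by $a\cdot e^\top h=\ip{ea}{h}$ for $a\in\R^d$. A family of such maps is \emph{weakly$^*$ continuous} if $e^\top h$ is continuous for each $h$.

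\subsection{Subspaces Associated with Lines and Points}

We begin by selecting an open set of lines. By Lemma \ref{lsc} and (P5), $r$ takes a constant value $d\ge1$ on a nonempty open subset of $W_0\times X$. Let $O_1$ be the interior of $\{r=d\}$ in $X^2$. By (P4) there is $(\bar x,\bar u)\in O_1$ with $\bar x\in W_0$ and $\bar x+t\bar u\in\Gamma$ for all rational $t$. Lemma \ref{lsc} gives numbers $t_i$ such that $g(\bar x+t_i\bar u)$, $i\in\N_d$, are linearly independent. Choose $h_k\in X$ biorthogonal to them, and put
$$
Rf:=[\ip{f}{h_k}:k\in\N_d].
$$
By (P2) there are open balls $W_i\ni\bar x+t_i\bar u$ such that $Rf_1,\dots,Rf_d$ are linearly independent whenever $f_i\in\partial N(W_i)$. Define
\begin{align*}
O&:=\{(x,u)\in O_1:\ x+\R u\mbox{ meets }W_i\mbox{ for each }i\in\N_d\},\\
O_\Gamma&:=\{(x,u)\in O_1:\ x+\R u\mbox{ meets }W_i\cap\Gamma\mbox{ for each }i\in\N_d\}.
\end{align*}
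The set $O$ is open, and both sets are invariant under the maps $(x,u)\mapsto(x+tu,u)$. Put $O_x:=\{u:(x,u)\in O\}$ and $U:=\{x:O_x\ne\emptyset\}$. Then $U$ is open, meets $W_0$ and contains $x+\R u$ for every $(x,u)\in O$.

For each $(x,u)\in O$ choose a $d$-dimensional norming subspace $E(x,u)$ for $\spn\{x,u\}$. It contains an element of each set $\partial N(W_i)$, so $R$ maps it bijectively onto $\R^d$. Let $e(x,u):\R^d\to E(x,u)$ be the inverse. For any basis $f_1,\dots,f_d$ of $E(x,u)$ we have
\begin{equation}\label{frame}
e(x,u)=[f_1,\dots,f_d]\,[Rf_1,\dots,Rf_d]^{-1}.
\end{equation}

\begin{lemma}\label{lines}
(1) Let $x\in U$ and let $\Gamma'\subset\Gamma$ be residual in $X$. For all $u$ in a dense subset of $O_x$ there are nonzero $\tau_i$ with $x+\tau_iu\in W_i\cap\Gamma'$, $i\in\N_d$. In particular, $(x,u)\in O_\Gamma$ for these $u$.

(2) If $(x,u)\in O_\Gamma$, then $E(x+tu,u)=E(x,u)$ for all $t$, and the map $e$, defined on $O$, is weakly$^*$ continuous at $(x,u)$.
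\end{lemma}
\begin{proof}
(1) By (P4), the set of $u$ with $x+tu\in\Gamma'$ for all nonzero rational $t$ is residual. If $u\in O_x$, each set $\{t:x+tu\in W_i\}$ is open and nonempty, so it contains a nonzero rational number.

(2) Let $x+\tau_iu\in W_i\cap\Gamma$. Every $d$-dimensional norming subspace for $\spn\{x,u\}$ has the basis $g(x+\tau_iu)$, $i\in\N_d$, which proves the first claim. If $(x_n,u_n)\to(x,u)$ in $O$, choose $f_i^n\in E(x_n,u_n)\cap\partial N(x_n+\tau_iu_n)$. By (P2), $f_i^n\to g(x+\tau_iu)$ weakly$^*$, and the second claim follows from \eqref{frame}.
\end{proof}

We now pass from lines to points. For $x\in U$ set
$$
S(x):=\bigcap\{E(x,u):(x,u)\in O_\Gamma\}.
$$
The definition and Lemma \ref{lines} give
\begin{equation}\label{S}
g(x)\in S(x)\ \mbox{ for }x\in U\cap\Gamma,\qquad S(x+tu)\subset E(x,u)\ \mbox{ for }(x,u)\in O_\Gamma,\ t\in\R.
\end{equation}
The space $Y(x):=RS(x)\subset\R^d$ consists of those $a$ for which $e(x,u)a$ is the same for all $(x,u)\in O_\Gamma$. Therefore $Y(x)^\perp$ is spanned by the vectors
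\begin{equation}\label{normal}
(e(x,u)-e(x,u'))^\top b,\qquad(x,u),(x,u')\in O_\Gamma,\quad b\in X.
\end{equation}
By Lemma \ref{lines}, any vector \eqref{normal} at $x_0$ is approximated as closely as we wish by a vector of the same form at every $x$ sufficiently near $x_0$. Hence $\dim Y(x)^\perp$ is lower semi-continuous on $U$. By (P5) it is locally constant on a dense open subset $U'$ of $U$.

Let $\Pi(x)$ be the orthogonal projection onto $Y(x)$, and define
$$
s(x):=e(x,u)\Pi(x),\qquad(x,u)\in O_\Gamma .
$$
This does not depend on $u$. The range of $s(x)$ is $S(x)$, and $s(x)Rf=f$ for $f\in S(x)$.

\subsection{Regularity}

Although $g$ may have jumps, the map $s$ turns out to be smooth. The reason is that its value at one point can be recovered from values at other points, which we are free to move.

\begin{lemma}\label{functional}
The map $s$ is weakly$^*$ continuous on $U'$. Moreover, let $x_0\in U'$ and $h\in X$. There exist $J\in\N$, $\bu^0\in X^J$, nonzero numbers $\tau_{ij}$ and vectors $a_{ij}\in\R^d$ for $(i,j)\in\N_d\times\N_J$, a finite set $\Lambda\subset X$, and a map $H$ that is smooth near a closed cube $C$, with the following property. For all $(x,\bu)$ near $(x_0,\bu^0)$, the points $x_{ij}:=x+\tau_{ij}u_j$ lie in $U'$, and
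\begin{align}
s(x)^\top h&=H\big([\ip{f_{ij}}{b}]\big)\quad\mbox{for some }f_{ij}\in\partial N(x_{ij}),\label{eqa}\\
s(x)^\top h&=H\big([\ip{s(x_{ij})a_{ij}}{b}]\big).\label{eqb}
\end{align}
Both arrays are indexed by $(i,j,b)\in\N_d\times\N_J\times\Lambda$ and belong to $C$.
\end{lemma}
\begin{proof}
Let $\kappa:=\dim Y(x_0)^\perp$ and $J:=2\kappa+1$. Choose $b_l\in X$ and $\bu^0$ with $(x_0,u_j^0)\in O_\Gamma$ so that the matrix $M(x,\bu)$ with columns
$$
(e(x,u_{2l-1})-e(x,u_{2l}))^\top b_l,\qquad l\in\N_\kappa,
$$
has rank $\kappa$ at $(x_0,\bu^0)$. The set $U\setminus U'$ is nowhere dense. By Lemma \ref{lines} with $\Gamma':=\Gamma\setminus(U\setminus U')$, we may move $\bu^0$ slightly, keeping the rank, so that
$$
x_{ij}^0:=x_0+\tau_{ij}u_j^0\in W_i\cap\Gamma\cap U'\quad\mbox{with }\tau_{ij}\ne0 .
$$
Call $(x,\bu)$ admissible if $(x,u_j)\in O_\Gamma$ for all $j$ and $\dim Y(x)^\perp=\kappa$. For each $x$ near $x_0$, admissibility holds for a dense set of $\bu$ in a fixed neighborhood of $\bu^0$. If $(x,\bu)$ is admissible and $M=M(x,\bu)$ has rank $\kappa$, then the columns of $M$ span $Y(x)^\perp$, and so
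\begin{equation}\label{proj}
s(x)^\top h=\big(I-M(M^\top M)^{-1}M^\top\big)\,e(x,u_J)^\top h.
\end{equation}
The first factor is read as $I$ when $\kappa=0$.

Let $\Lambda$ consist of $h$, the $h_k$ and the $b_l$. By \eqref{frame}, the right hand side of \eqref{proj} is a rational function $H$ of the array $[\ip{f_{ij}}{b}]$, where $f_{1j},\dots,f_{dj}$ is any basis of $E(x,u_j)$. The determinants of $[Rf_{1j},\dots,Rf_{dj}]$ and of $M^\top M$ are nonzero at the array $[\ip{g(x_{ij}^0)}{b}]$. Let $C$ be a closed cube centered at this array on which they stay nonzero. Then
\begin{equation}\label{master}
s(x)^\top h=H\big([\ip{f_{ij}}{b}]\big)
\end{equation}
whenever $(x,\bu)$ is admissible, $f_{ij}\in E(x,u_j)$ and the array lies in $C$.

First choose $f_{ij}\in E(x,u_j)\cap\partial N(x_{ij})$. By (P2), the array tends to the center of $C$ as $(x,\bu)\to(x_0,\bu^0)$. Given $x_n\to x_0$, we can choose $\bu^n\to\bu^0$ with $(x_n,\bu^n)$ admissible for large $n$. Thus \eqref{master} gives $s(x_n)^\top h\to s(x_0)^\top h$. As $x_0$ and $h$ are arbitrary, $s$ is weakly$^*$ continuous on $U'$. We have also obtained \eqref{eqa} for admissible $(x,\bu)$ near $(x_0,\bu^0)$. It extends to a full neighborhood by density, (P1) and the continuity of $s$.

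Next put $a_{ij}:=Rg(x_{ij}^0)$, so that $s(x_{ij}^0)a_{ij}=g(x_{ij}^0)$, and choose $f_{ij}:=s(x_{ij})a_{ij}$. For admissible $(x,\bu)$ these elements lie in $E(x,u_j)$ by \eqref{S}. Since $s$ is weakly$^*$ continuous at $x^0_{ij}\in U'$, the array lies in $C$ for $(x,\bu)$ near $(x_0,\bu^0)$. Hence \eqref{master} gives \eqref{eqb} on a dense subset of a neighborhood, and continuity gives it on the whole neighborhood.
\end{proof}

Averaging the two identities over $\bu$ produces derivatives of all orders.

\begin{lemma}\label{smooth}
For every $h\in X$ and every finite dimensional subspace $Z\subset X$, the map $x\mapsto s(x)^\top h$ is infinitely differentiable on $Z\cap U'$.
\end{lemma}
\begin{proof}
Let $C^{p,1}$ denote the class of $C^p$ maps whose derivatives of order $p$ are locally Lipschitz. We show by induction on $p$ that $\sigma:=s^\top h$ is of class $C^{p,1}$ on $Z\cap U'$, simultaneously for all $h$ and $Z$. Fix $x_0\in Z\cap U'$ and take the objects of Lemma \ref{functional}. Restriction to a subspace preserves $C^{p,1}$, so we may enlarge $Z$ to contain $\Lambda$ and all $u_j^0$. Below, $x$ and $x'$ range over a small ball about $x_0$ in $Z$, and $\bu$ over a small ball $A$ about $\bu^0$ in $Z^J$.

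Let $p=0$. The convex function $N|_Z$ is differentiable almost everywhere, and its directional derivatives $\partial_bN$ have locally bounded variation \cite[Section 6.3]{EG}. Hence, for every ball $A'\subset Z$,
\begin{equation}\label{bv}
\int_{A'}|\partial_bN(z+w)-\partial_bN(z)|\,dz\le c_{A'}\|w\|,\qquad w\in Z,\ \|w\|\le1,\ b\in\Lambda.
\end{equation}
At a point $z$ of differentiability of $N|_Z$ we have $\ip{f}{b}=\partial_bN(z)$ for all $f\in\partial N(z)$ and $b\in Z$. Since $\tau_{ij}\ne0$ and $H$ is Lipschitz on $C$, equation \eqref{eqa} gives, for almost every $\bu\in A$,
$$
|\sigma(x)-\sigma(x')|\le c\sum_{i,j,b}|\partial_bN(x+\tau_{ij}u_j)-\partial_bN(x'+\tau_{ij}u_j)|.
$$
Integrating over $A$ and applying \eqref{bv}, we get $|\sigma(x)-\sigma(x')|\le c'\|x-x'\|$.

Suppose that the claim holds for $p$. With a single index $l$ in place of $(i,j,b)$, equation \eqref{eqb} reads
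$$
\sigma(x)=H(\xi(x,\bu)),\qquad\xi_l(x,\bu):=\sigma_l(x+\tau_lu_{j_l}),
$$
where $\tau_l\neq0$ and each $\sigma_l$ is of class $C^{p,1}$. Multiply by a smooth function $\chi(\bu)$ of integral one with compact support in the interior of $A$, and integrate. For $w\in Z$, the chain rule for Lipschitz functions gives the weak derivative
$$
\partial_w\sigma(x)=\sum_l\int\chi(\bu)\,(\partial_lH)(\xi(x,\bu))\,(\partial_w\sigma_l)(x+\tau_lu_{j_l})\,d\bu .
$$
In the $l$th integral, replace the variable $u_{j_l}$ by $z:=x+\tau_lu_{j_l}$, and denote the other variables by $\bu'$. The integral becomes
$$
\int\Theta_l(x,z,\bu')\,\partial_w\sigma_l(z)\,dz\,d\bu' .
$$
Here $\Theta_l$ is of class $C^{p,1}$, its support in $(z,\bu')$ lies in a fixed compact set, and $\partial_w\sigma_l$ is bounded on this set. The integral is therefore of class $C^{p,1}$ in $x$. Hence $\sigma$ is of class $C^{p+1,1}$.
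\end{proof}

\subsection{Polynomial Representation}

The polynomial maps that we seek are Taylor coefficients of $s$.

\begin{prop}\label{local}
Suppose that \eqref{H} holds. Every nonempty open set $W_0\subset X$ contains a nonempty open set $W$ for which there are polynomial maps $\omega_1,\dots,\omega_\rho:X\to\B$, of degree at most $D-1$, with
$$
\partial N(x)\subset\spn\{\omega_i(x):i\in\N_\rho\}\quad\mbox{for all }x\in W.
$$
\end{prop}
\begin{proof}
Let $x\in U'$ and $a\in\R^d$. By Lemma \ref{smooth}, the number
$$
\partial_{t_1}\cdots\partial_{t_n}\ip{s(x+t_1w_1+\dots+t_nw_n)a}{h}\big|_{t=0}
$$
is multilinear in $(w_1,\dots,w_n,h)$. As a function of any one variable on the unit ball, it is the pointwise limit of a sequence of continuous difference quotients. It thus has a point of continuity and is continuous in that variable. Separately continuous multilinear forms on Banach spaces are bounded. Consequently, the weak$^*$ derivative
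$$
T_n(x,u):=\frac{d^n}{dt^n}s(x+tu)\Big|_{t=0}
$$
is a linear map from $\R^d$ to $\B$, and $u\mapsto T_n(x,u)a$ is a homogeneous polynomial map of degree $n$.

Let $F_n(x,u)$ be the sum of the ranges of $T_0(x,u),\dots,T_n(x,u)$. If $(x,u)\in O_\Gamma$, then $F_n(x,u)\subset E(x,u)$ by \eqref{S}. By Lemma \ref{lines}(1) and (P3), $\dim F_n(x,u)\le d$ for all $u\in O_x$.

Among the pairs $(x,u)\in O$ with $x\in U'\cap W_0$, choose $(x_0,u_0)$ at which the vector $(\dim F_0,\dots,\dim F_d)$ is lexicographically largest. Its first entry is positive by \eqref{S}, because $U'\cap W_0$ meets $\Gamma$. Its $d+1$ entries are nondecreasing and at most $d$. Hence there is $n\le d-1$ with $F_n(x_0,u_0)=F_{n+1}(x_0,u_0)$. Choose $n_i\le n$ and $a_i\in\R^d$ so that the values at $u_0$ of
$$
\pi_i(u):=T_{n_i}(x_0,u)a_i,\qquad i\in\N_\rho,
$$
form a basis of this space. Let $A\subset O_{x_0}$ be a closed ball about $u_0$ on which the $\pi_i(u)$ remain independent and $\dim F_k(x_0,u)\ge\dim F_k(x_0,u_0)$ for $0\le k\le d$.

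Fix $u\in A$. By (P3), for small $|t|$ the elements $\beta_i(t):=T_{n_i}(x_0+tu,u)a_i$ are independent and $\dim F_k(x_0+tu,u)\ge\dim F_k(x_0,u_0)$ for $0\le k\le d$. Maximality turns these inequalities into equalities. So the $\beta_i(t)$ form a basis of $F_n(x_0+tu,u)=F_{n+1}(x_0+tu,u)$. The weak$^*$ derivative $\beta_i'(t)$ belongs to this space. Thus $\beta_i'=\sum_k\alpha_{ik}\beta_k$, where the $\alpha_{ik}$ are continuous by Cramer's rule. If $h\in X$ annihilates all $\beta_i(0)$, then the functions $\ip{\beta_i(t)}{h}$ solve a linear differential system with zero initial values and hence vanish. We conclude that
\begin{equation}\label{ray}
S(x_0+tu)\subset\spn\{\beta_i(t)\}=\spn\{\pi_i(u)\}
\end{equation}
for all $|t|$ below a positive bound depending on $u$.

For all large integers $k$ we have $x_0+A/k\subset U'\cap W_0$. For such $k$, let $A_k$ be the set of $u\in A$ with $S(x_0+u/k)\subset\spn\{\pi_i(u)\}$. These sets are closed by (P3) and the continuity of $s$, and they cover $A$ by \eqref{ray}. By Baire's theorem, some $A_k$ contains an open ball $A'$. Put
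$$
W:=x_0+A'/k,\qquad\omega_i(x):=\pi_i(k(x-x_0)).
$$
The degrees of these maps are at most $d-1\le D-1$. Their values are independent at every $x\in W$, and $g(x)\in\spn\{\omega_i(x)\}$ for $x\in W\cap\Gamma$.

Finally, let $x\in W$ and $f\in\partial N(x)$, and let $h$ annihilate all $\omega_i(x)$. Choose $v_l\to h$ with $x_l:=x+v_l/l\in W\cap\Gamma$ for large $l$. A subsequence of $g(x_l)$ converges weakly$^*$ to some $f'$, and $f'\in\spn\{\omega_i(x)\}$ by (P3). By (P1), $\ip{g(x_l)-f}{v_l}\ge0$, and so $\ip{f}{h}\le\ip{f'}{h}=0$. The same applies to $-h$. Hence $\ip{f}{h}=0$, which proves that $f\in\spn\{\omega_i(x)\}$.
\end{proof}

\section{Tensor Kernel Representer Theorems}

Proposition \ref{local} describes the subdifferential only on a dense open set, which a given space of functionals may miss. In this section we obtain a representation for all functionals by adjoining one auxiliary functional.

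\subsection{Explicit Representer Theorems}

A \emph{tensor kernel} of order $d\ge0$ is a bounded symmetric $d$-linear map $K:X^d\to\B$. For $d=0$ it is an element of $\B$. We abbreviate $K(x,\dots,x)$ to $K(x)$. Given tensor kernels $K_j$ of orders $d_j$, $j\in\N$, we set
$$
\K_n(V):=\spn\{K_j(v):j\in\N_n,\ v\in V\},\qquad\K_\infty(V):=\bigcup_{n}\K_n(V).
$$
If $V$ has the basis $\nu_1,\dots,\nu_m$, then by polarization $\K_n(V)$ is the set of elements of the form \eqref{tensor}. Its dimension is at most $\sum_{j\le n}\binom{m+d_j-1}{d_j}$.

\begin{prop}\label{kernels}
Suppose that \eqref{H} holds, and let $\Delta$ be a countable dense additive subgroup of $X$. There are tensor kernels $K_j$, $j\in\N$, of orders at most $D-1$, such that the following hold for every finite dimensional subspace $V\subset X$.

(1) If $r(V+\R u)<\infty$ for all $u\in X$, then $\K_n(V)$ is norming for $V$ for some $n$.

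(2) $\K_\infty(V+\R q)=\K_\infty(V)$ for all $q\in\Delta$.
\end{prop}
\begin{proof}
Apply Proposition \ref{local} to each member of a countable base of $X$. This gives a dense open set $\mathcal W$ and a countable family $\Omega$ of polynomial maps such that
\begin{equation}\label{dense}
\partial N(x)\subset\spn\{\omega(x):\omega\in\Omega\},\qquad x\in\mathcal W.
\end{equation}
Let $K_j$ enumerate the homogeneous components of the maps $x\mapsto\omega(x+q)$, where $\omega\in\Omega$ and $q\in\Delta$. The homogeneous components of a polynomial map at $v$ are linear combinations of its values at multiples of $v$. Therefore
\begin{equation}\label{Kinfty}
\K_\infty(V)=\spn\{\omega(v+q):\omega\in\Omega,\ q\in\Delta,\ v\in V\}.
\end{equation}
For $q,q'\in\Delta$, each value of the polynomial $t\mapsto\omega(v+tq+q')$ is a linear combination of its values at integers. This proves (2).

We turn to (1). The function $u\mapsto r(V+\R u)$ is finite and lower semi-continuous. By (P5) it has a constant value $\rho$ on a nonempty open set $A$. Let $V_0$ be a countable dense subset of $V$, and choose $u\in A$ with $V_0+u\subset\Gamma\cap\mathcal W$. By Lemma \ref{lsc}(2) there are $v_1,\dots,v_\rho\in V_0$ for which the $g(v_i+u)$ are independent. By (P2) and (P3), we can choose $q\in\Delta\cap A$ so close to $u$ that $v_i+q\in\mathcal W$ and any elements $f_i\in\partial N(v_i+q)$, $i\in\N_\rho$, are independent.

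Let $F$ be a $\rho$-dimensional norming subspace for $V+\R q$. It contains such elements $f_i$, and so it is spanned by them. By \eqref{dense} and \eqref{Kinfty}, each $f_i$ lies in $\K_\infty(V)$. Hence $F\subset\K_n(V)$ for some $n$, and $\K_n(V)$ is norming for $V$.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Suppose that $\B$ is a real Banach space with a separable pre-dual $X$. The following statements are equivalent.

(i) $\B$ is finitely reducible.

(ii) There is a sequence of tensor kernels $K_j$ with the following property. For all $m$ and all linearly independent $\nu_1,\dots,\nu_m\in X$ there is $n$ such that, for every $\y\in\R^m$, problem \eqref{mni} has a solution of the form \eqref{tensor}.

(iii) There is a sequence of tensor kernels $K_j$ with the following property. For all $m$ and all linearly independent $\nu_1,\dots,\nu_m\in X$ there is $n$ such that every problem \eqref{reg} that has a solution has one of the form \eqref{tensor}.

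When these statements hold, one sequence of kernels, of orders at most $D-1$, serves in both (ii) and (iii). If in addition $\partial N(x)$ is finite dimensional for every $x\ne0$, then with these kernels every solution of \eqref{mni} has the form \eqref{tensor} for some $n$.
\end{thm}
\begin{proof}
By Lemma \ref{equiv}, the properties in (ii) and (iii) both say that each finite dimensional $V\subset X$ has some $\K_n(V)$ as a norming subspace. This implies (i), since $\K_n(V)$ is finite dimensional. Conversely, if (i) holds, then Proposition \ref{kernels}(1) applies to every $V$ and supplies kernels of the stated orders.

It remains to prove the last assertion. By \eqref{WX}, it suffices to show that $\partial N(v)\subset\K_\infty(V)$ for $v\in V\setminus\{0\}$. Let $q\in\Delta$. By Proposition \ref{kernels}, $\K_\infty(V)$ contains a finite dimensional norming subspace $F$ for $V+\R q$. Choose $f_l\in F\cap\partial N(v+q/l)$. By (P1), a subsequence converges to some $f\in F\cap\partial N(v)$, and $\ip{f}{q}\ge\ip{f'}{q}$ for all $f'\in\partial N(v)$. Thus the finite dimensional compact convex sets $\partial N(v)$ and $\partial N(v)\cap\K_\infty(V)$ have the same support function on $\Delta$, and hence on $X$. They are therefore equal.
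\end{proof}

The additional hypothesis holds when $X$ is smooth and when $X=c_0$.

\subsection{Fixed-Point Equations}

We next extend the finite dimensional fixed-point formulation of \cite[Sections 6.2 and 8.3]{WX} from $\ell_1(\N)$ to every finitely reducible space. Take $n$ as in Theorem \ref{main}(ii), or larger, and a basis $\phi_1,\dots,\phi_\rho$ of $\K_n(V)$. Define
$$
\mathbf G:=[\ip{\phi_k}{\nu_j}:j\in\N_m,\ k\in\N_\rho],\qquad\psi(\mathbf a):=\Big\|\sum_{k\in\N_\rho}a_k\phi_k\Big\|.
$$
Neither depends on $\y$, $\lambda$ or the loss. Below, $\mathrm{prox}$ is the Euclidean proximity operator and $\mathcal Q_\y^*$ is the convex conjugate of $\mathcal Q_\y$.

\begin{cor}\label{fixed}
Suppose that $\B$ is finitely reducible, $\mathcal Q_\y$ is convex and $\varphi(t)=t$. Then $\sum_ka_k\phi_k$ solves \eqref{reg} if and only if there is $\mathbf c\in\R^m$ with
$$
\mathbf c=\mathrm{prox}_{\mathcal Q_\y^*}(\mathbf c+\mathbf G\mathbf a),\qquad\mathbf a=\mathrm{prox}_\psi(\mathbf a-\lambda^{-1}\mathbf G^\top\mathbf c).
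$$
The same holds for \eqref{mni}, with $\lambda=1$ and $\mathcal Q_\y$ the indicator function of $\{\y\}$. The equations are solvable whenever the corresponding problem is.
\end{cor}
\begin{proof}
By Theorem \ref{main}, restriction to $\K_n(V)$ changes neither the infimum nor its attainment. So we are minimizing $\mathcal Q_\y(\mathbf G\mathbf a)+\lambda\psi(\mathbf a)$ on $\R^\rho$. In both cases, $\mathbf a$ is optimal if and only if some $\mathbf c\in\partial\mathcal Q_\y(\mathbf G\mathbf a)$ satisfies $-\lambda^{-1}\mathbf G^\top\mathbf c\in\partial\psi(\mathbf a)$. The first inclusion is equivalent to $\mathbf G\mathbf a\in\partial\mathcal Q_\y^*(\mathbf c)$. As in \cite{WX}, we finish by using that $\mathbf b\in\partial\theta(\mathbf z)$ if and only if $\mathbf z=\mathrm{prox}_\theta(\mathbf z+\mathbf b)$.
\end{proof}

\subsection{Special Cases}

In concrete spaces the kernels can often be read off from the norm. The following criterion is the polynomial analogue of local dependence on finitely many coordinates \cite{PWZ}.

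\begin{prop}\label{sufficient}
Suppose that every nonzero point of $X$ has an open neighborhood $W$ on which $N=\Phi\circ P$, where $P=(P_1,\dots,P_k):X\to\R^k$ is a polynomial map and $\Phi$ is Lipschitz on $P(W)$. Then $\B$ is finitely reducible, and the homogeneous components of the derivatives $P_i':X\to\B$ serve as kernels. Moreover, for each choice of functionals, one value of $n$ represents all solutions of \eqref{mni} for all $\y$.
\end{prop}
\begin{proof}
Let $x\in W$ and $f\in\partial N(x)$. If $h$ annihilates all $P_i'(x)$, then $t\ip{f}{h}\le N(x+th)-N(x)=O(t^2)$, so $\ip{f}{h}=0$. Thus $\partial N(x)\subset\spn\{P_i'(x)\}$. Countably many sets $W$ cover $X\setminus\{0\}$, and finitely many of these cover the unit sphere of $V$. The result follows from \eqref{WX}.
\end{proof}

For $\B=\ell_1(\N)$ and $X=c_0$, the $P_i$ are coordinates, and the kernels are the unit vectors of $\ell_1(\N)$. We recover the finite support of solutions proved in \cite{WX}, with one support for all data. The map $\mathrm{prox}_\psi$ in Corollary \ref{fixed} is then soft thresholding. For a Hilbert space, $P=N^2$ gives the classical representer theorem. If $X$ is $\ell_{2k}$, $L_{2k}[0,1]$ or the Schatten class $S_{2k}$, then $P=N^{2k}$ gives one kernel of order $2k-1$, as in \cite{SS,SSR,XY} for sequence spaces.

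The hypothesis of Proposition \ref{sufficient} passes to closed subspaces. It also passes to $c_0$-sums, because near a nonzero point the norm of such a sum is the maximum of the norms of finitely many nonzero components. Hence all countable $\ell_1$-sums of the above spaces $\B$, and their quotients by weakly$^*$ closed subspaces, are finitely reducible. These include the $\ell_1$-sums of Hilbert spaces used in group sparse and multiple kernel learning.

\section{Geometry of Finitely Reducible Spaces}

In this section we use the kernels to find obstructions to finite reducibility that are invariant under renorming. A \emph{separating family} on $X$ is a finite family of real homogeneous polynomials $P_i$ of positive degrees with $\inf_{\|x\|=1}\max_i|P_i(x)|>0$. ``Contains'' will always mean ``contains an isomorphic copy of''. We need three known results.
\begin{itemize}
\item[(R1)] (Bessaga and Pe\l czy\'nski \cite{BP}) If $X$ does not contain $c_0$ and $\sum_n|\ip{f}{h_n}|<\infty$ for all $f\in X^*$, then $\sum_nh_n$ converges unconditionally.
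\item[(R2)] (Deville \cite{De}) Suppose that $X$ is infinite dimensional, does not contain $c_0$, and carries a nonzero real $C^\infty$ function with bounded support. Then, for some $k\in\N$, $X$ is of exact cotype $2k$ and contains $\ell_{2k}$. If such a space has cotype $q<4$, it is isomorphic to a Hilbert space.
\item[(R3)] (Pe\l czy\'nski \cite{Pe}) A continuous real polynomial of degree less than $q$ on $\ell_q$ is weakly sequentially continuous.
\end{itemize}

\begin{prop}\label{dichotomy}
If \eqref{H} holds and $X$ does not contain $c_0$, then $X$ has a separating family of degrees at most $D$.
\end{prop}
\begin{proof}
Take the kernels of Proposition \ref{kernels}. Part (1) of that proposition, with $V=\R x$, shows that every $x\in X$ has a subgradient that is a finite linear combination of the $K_j(x)$. For $w\in X$ put
$$
P_{j,w}(x):=\ip{K_j(x)}{x-w}.
$$
This polynomial has degree at most $D$ and vanishes at $w$.

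Suppose that there is no separating family of degrees at most $D$. Given finitely many polynomials $P$ of degree at most $D$, finitely many points $z$ and $\varepsilon>0$, we can then find a unit vector $h$ with
\begin{equation}\label{flat}
|P(z+th)-P(z)|\le\varepsilon\quad\mbox{for all these }P,\ z\mbox{ and all }|t|\le1.
\end{equation}
Indeed, the homogeneous components of the polynomials $h\mapsto P(z+h)-P(z)$ do not form a separating family.

Starting from $A_0:=\{0\}$, we construct $h_n\in X$ and $A_n:=\{z\pm h_n:z\in A_{n-1}\}$ such that $\max_{z\in A_n}\|z\|=1-2^{-n}$ and
\begin{equation}\label{steps}
|P_{j,w}(z\pm h_n)-P_{j,w}(z)|\le4^{-n}n^{-2},\qquad z\in A_{n-1},\ j\in\N_n,\ w\in\bigcup_{i<n}A_i .
\end{equation}
At step $n$, take $h$ from \eqref{flat} for the polynomials, points and tolerance in \eqref{steps}. The maximum of $\|z\pm th\|$ over $z\in A_{n-1}$ and both signs is continuous in $t$. It equals $1-2^{-(n-1)}$ at $t=0$ and is at least $1$ at $t=1$. So $h_n:=th$ has the required properties for some $t\in(0,1)$.

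All signed partial sums of $\sum_nh_n$ lie in the unit ball, so the series converges unconditionally by (R1). The set $\Sigma$ of all sums $\sum_n\pm h_n$ is therefore a compact subset of the closed unit ball. Each point of $A_n$ is the midpoint of two points of $\Sigma$. Hence some $x\in\Sigma$ has norm one.

Choose $f=\sum_{j\le n}a_jK_j(x)\in\partial N(x)$. By adding zero terms we may assume that $|a_j|\le n$ for all $j$. Let $w\in A_n$ be the $n$th partial sum of the series for $x$. Summing \eqref{steps} over the later steps gives $|P_{j,w}(x)|\le4^{-n}n^{-2}$ for $j\le n$. It follows that
$$
2^{-n}\le1-\|w\|\le\ip{f}{x-w}=\sum_{j\le n}a_jP_{j,w}(x)\le4^{-n},
$$
a contradiction.
\end{proof}

\begin{thm}\label{geometry}
Suppose that $\B$ is finitely reducible, or only that \eqref{H} holds.

(1) Every infinite dimensional closed subspace of $X$ contains $c_0$ or $\ell_{2k}$ for some $k\in\N$ with $2k\le D$.

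(2) If $D\le3$ and $X$ does not contain $c_0$, then $\B$ is isomorphic to a Hilbert space. This applies in particular when $D\le3$ and $\B$ is reflexive.
\end{thm}
\begin{proof}
Let $X_1$ be a closed subspace of $X$ and $V\subset X_1$. Restricting the elements of a norming subspace for $V$ to $X_1$ gives a norming subspace in $X_1^*$. So \eqref{H} passes to $X_1$, and $D$ does not increase. It therefore suffices to consider $X$ itself, and we may assume that it is infinite dimensional and does not contain $c_0$.

Let $P_i$ be the family given by Proposition \ref{dichotomy}. By homogeneity, $\sum_iP_i(x)^2\ge\delta>0$ for $\|x\|\ge1$. Take a smooth function on $\R$ that equals $1$ at $0$ and vanishes on $[\delta,\infty)$. Its composition with $\sum_iP_i^2$ is a nonzero $C^\infty$ function with bounded support. By (R2), $X$ is of exact cotype $2k$ and contains $\ell_{2k}$ for some $k$. If $2k>D$, then by (R3) all $P_i$ tend to zero along the normalized unit vectors of this copy, which is impossible. This proves (1). If $D\le3$, then $k=1$, and (2) follows from the last part of (R2).
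\end{proof}

Both bounds are sharp. For $X=\ell_{2k}$, the subgradient at a nonzero point $c_1x+c_2u$ is a multiple of the coordinatewise power $(c_1x+c_2u)^{2k-1}$. It lies in the span of the $2k$ sequences $x^iu^{2k-1-i}$. Thus $D=2k$, and by Theorem \ref{geometry} no equivalent norm gives a smaller value. In particular, the case $\B=\ell_{4/3}$ shows that $3$ cannot be replaced by $4$ in (2).

\begin{cor}\label{lp}
(1) Let $1<p<\infty$, and let $\B$ be $\ell_p$, $L_p[0,1]$ or $S_p$. Then $\B$ is finitely reducible under some equivalent norm if and only if $p=2k/(2k-1)$ for some $k\in\N$. For any other $p$ and any equivalent norm, there are two functionals for which no finite dimensional subspace contains a solution of \eqref{mni} for every $\y\in\R^2$.

(2) Such a pair of functionals also exists for $\ell_\infty$, for $L_\infty[0,1]$ and for the space of measures $C[0,1]^*$, under the dual of any equivalent norm on $\ell_1$, $L_1[0,1]$ and $C[0,1]$, respectively.
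\end{cor}
\begin{proof}
Let $q$ be the conjugate exponent of $p$ in (1), and let $q=1$ in (2). In each case $X$ contains $\ell_q$. This space does not contain $c_0$, and it contains $\ell_{2k}$ only if $q=2k$. By Theorem \ref{geometry}, condition \eqref{H} fails for every equivalent norm unless $q$ is an even integer. If $q$ is an even integer, Proposition \ref{sufficient} applies to the usual norm.
\end{proof}

For measures, each single data vector has an interpolant of minimum norm with at most $m$ atoms \cite{Boyer,BC}. Corollary \ref{lp} shows that no equivalent dual norm turns this into a reduction that is independent of the data.

\section{Conclusions}

For Banach spaces with a separable pre-dual, we have obtained the following.
\begin{itemize}
\item Minimum norm interpolation and regularization reduce to finite dimensional subspaces independent of the data exactly when the tensor kernel representation \eqref{tensor} holds.
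\item In all such spaces, the coefficients are characterized by finite dimensional fixed-point equations.
\item The reduction forces the pre-dual to be saturated with $c_0$ and the spaces $\ell_{2k}$, with a sharp bound on $k$. This decides the question for $\ell_p$, $L_p$ and $S_p$, $1<p<\infty$, up to equivalent norms.
\end{itemize}
The kernels of Theorem \ref{main} come from a category argument, and we have formulas for them only under the hypothesis of Proposition \ref{sufficient}. Efficient evaluation of $\mathrm{prox}_\psi$ and convergence of iterations based on Corollary \ref{fixed} are not addressed here.

\end{document}
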